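\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{conj}[thm]{Conjecture}

\title{An elementary proof that the limit in the $(k+2,k)$-Problem\\ of Brown, Erd\H{o}s and S\'os exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f^{(3)}(n;k+2,k)$ for the largest number of triples on $n$ points such that any $k$ of them span at least $k+3$ points. Delcourt and Postle showed that $n^{-2}f^{(3)}(n;k+2,k)$ converges for every $k\ge 2$, as Brown, Erd\H{o}s and S\'os had conjectured in 1973. Their proof depends on the theory of conflict-free hypergraph matchings. We give a short, self-contained proof whose only probabilistic estimates are the union bound and the inequalities of Markov and Chebyshev. Its main step constructs approximate Steiner systems of high girth in a single pass, with no nibble and no differential equations.
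\end{abstract}

\section{Introduction}

A set of $k$ edges of a hypergraph whose union has at most $s$ vertices is an \emph{$(s,k)$-configuration}, and a hypergraph without one is \emph{$(s,k)$-free}. Let $f^{(r)}(n;s,k)$ denote the largest size of an $(s,k)$-free $r$-uniform hypergraph with $n$ vertices. This note concerns the following conjecture from 1973.

\begin{conj}[Brown, Erd\H{o}s and S\'os~\cite{BES73}]\label{conj:BES}
For each $k\ge 2$, the sequence $n^{-2}f^{(3)}(n;k+2,k)$ converges.
\end{conj}

Delcourt and Postle~\cite{DP} proved it in a stronger form. For fixed $k$, call a $3$-uniform hypergraph \emph{admissible} if it is $(k+2,k)$-free and also $(\ell+1,\ell)$-free whenever $2\le \ell\le k-1$. Let $g^{(3)}(n;k+2,k)$ be the largest size of an admissible hypergraph with $n$ vertices. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Delcourt and Postle~\cite{DP}]\label{thm:main}
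For each $k\ge 2$, the following limits exist and are equal:
$$\lim_{n\to\infty} n^{-2}f^{(3)}(n;k+2,k)=\lim_{n\to\infty} n^{-2}g^{(3)}(n;k+2,k).$$
\end{thm}

Before Theorem~\ref{thm:main}, Conjecture~\ref{conj:BES} was known for $k=2$~\cite{BES73}, $k=3$~\cite{G19} and $k=4$~\cite{GJKKLP}, with limits $1/6$, $1/5$ and $7/36$. The limits for $k=5,6,7$ were later found in~\cite{GKLPS}. Camelo, Wang and Zhao~\cite{CWZ} have recently determined the limit for all even $k\ge 8$, using Theorem~\ref{thm:main} as an input. They also report that Chao, Huang and Liu have shown the limit to be $1/5$ for all odd $k\ge 3$.

\subsection{High Girth Steiner Systems}

The hard part of Theorem~\ref{thm:main} is to turn one admissible hypergraph into arbitrarily large ones of the same density. For this we use the following statement.

\begin{thm}[\cite{DP22,GJKKL}]\label{thm:steiner}
Fix $m\ge 3$ and $k\ge 2$. As $n\to\infty$, there is a family of $(1-o(1))\frac{n(n-1)}{m(m-1)}$ subsets of $[n]$, each of size $m$, in which any $j$ members with $2\le j\le k$ span at least $(m-2)j+3$ vertices.
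\end{thm}

The case $m=3$ is the approximate form of Erd\H{o}s' conjecture on high girth Steiner triple systems. It was settled by Bohman and Warnke~\cite{BW19} and by Glock, K\"uhn, Lo and Osthus~\cite{GKLO20}. Delcourt and Postle~\cite{DP22} and Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} obtained the general case from their theorems on conflict-free hypergraph matchings, which require long analyses of a nibble and of a random greedy process, respectively. We do not assume Theorem~\ref{thm:steiner}. A short proof of it is the main contribution of this note.

\subsection{Previous Work}

The proof of Theorem~\ref{thm:main} in~\cite{DP} has three layers: the conflict-free matching theorem, a packing theorem deduced from it by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}, and a reduction that finds a large, dense, admissible subgraph. We know of no earlier proof that avoids the first layer. We quote none of these results, but we keep two of their ideas. Packing copies of a fixed admissible hypergraph is the strategy of~\cite{GJKKLP}, and our Lemma~\ref{lem:degree} is a condensed form of the structural lemma of~\cite{DP}. The rest of the reduction becomes an induction that deletes one vertex at a time.

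The selection rule in Lemma~\ref{lem:select} comes from online matching. Kulkarni, Liu, Sah, Sawhney and Tarnawski~\cite{KLSST} subsample a graph to make it locally treelike. They observe that on a tree every edge can be matched with the same prescribed probability, by dividing that probability by the chance that the edge is available; see also Cohen and Wajc~\cite{CW18}. Local tree structure also underlies the analyses of random greedy packing by Spencer~\cite{S95} and by R\"odl and Thoma~\cite{RT96}, and a random sparsification to girth five precedes the nibble in~\cite{DP22}. We extend the rule of~\cite{KLSST} to handle conflicts, and we run it along the colour classes of a proper colouring. Every chain of dependence then has bounded length, so large girth gives exact independence and there are no errors to track.

\section{Proof}

Fix $k\ge 2$, and abbreviate the two functions in Theorem~\ref{thm:main} to $f(n)$ and $g(n)$. Put
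$$\gamma:=\sup_{m\ge 3}\frac{g(m)}{m(m-1)}.$$
This is finite, since no pair lies in $k$ edges of a $(k+2,k)$-free hypergraph. A single edge shows that $\gamma\ge 1/6$. As $g(n)\le f(n)$, Theorem~\ref{thm:main} follows from the next result, with both limits equal to $\gamma$.

\begin{thm}\label{thm:bounds}
We have
\begin{enumerate}
\item $\liminf_{n\to\infty} n^{-2}g(n)\ge\gamma$, and
\item $f(n)\le \gamma n(n-1)+kn$ for every $n\ge 1$.
\end{enumerate}
\end{thm}

We begin with Theorem~\ref{thm:steiner}, so fix $m\ge 3$ and call the $m$-subsets of $[n]$ \emph{blocks}. For a set $S$ of blocks or edges, let $V(S)$ be its union and let $v(S):=|V(S)|$. For a set $S$ of blocks, let
$$\delta(S):=v(S)-(m-2)|S|.$$
Since $V(S\cap T)\subseteq V(S)\cap V(T)$, we have the standard submodular inequality
\begin{equation}\label{eq:sub}
\delta(S\cup T)\le\delta(S)+\delta(T)-\delta(S\cap T).
\end{equation}
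A set of two blocks has $\delta\le 2$ exactly when the blocks share a pair of vertices. A \emph{conflict} is a set $C$ of blocks with $3\le |C|\le k$ and $\delta(C)\le 2$, such that $\delta(S)\ge 3$ for all $S\subsetneq C$ with $|S|\ge 2$. Call a set of blocks \emph{valid} if it contains no conflict and no two of its blocks share a pair. By considering a minimal violating subset, we see that a valid set has the spanning property in Theorem~\ref{thm:steiner}.

Let $X$ be a set of blocks. The \emph{star} of a pair of vertices is the set of blocks of $X$ containing that pair. The \emph{constraints} of $X$ are the stars and the conflicts contained in $X$, where stars of different pairs count as different constraints. Every nonempty constraint has $\delta\le 2$. Let $I(X)$ be the bipartite graph joining each block of $X$ to the constraints containing it. We call $X$ \emph{$(D,K)$-bounded} if every star has at most $D$ blocks and every $x\in X$ satisfies
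$$w_X(x):=\sum_{\text{conflicts } C:\ x\in C\subseteq X} D^{1-|C|}\le K.$$

The first lemma finds a large valid subset of $X$ when $I(X)$ has no short cycle.

\begin{lem}\label{lem:select}
Let $\varepsilon\in(0,1)$, let $D,K$ be positive integers with $D\ge 4^K\varepsilon^{-\binom m2}$, and put $\chi:=\binom m2 D+kKD^{k-1}$. If $X$ is $(D,K)$-bounded and $I(X)$ has no cycle of length at most $4\chi$, then $X$ has a valid subset of size at least $(1-\varepsilon)|X|/D$.
\end{lem}

\begin{proof}
A block lies in $\binom m2$ stars and at most $KD^{k-1}$ conflicts of $X$, so it shares a constraint with fewer than $\chi$ other blocks. Colour $X$ greedily with colours $1,\dots,\chi$ so that blocks sharing a constraint get different colours, and list the blocks in nondecreasing order of colour.

We go through the list once, selecting some blocks. A constraint is \emph{checked at} $x$ if it is a star containing $x$ or a conflict whose last block is $x$. Such a star \emph{forbids} $x$ if one of its earlier blocks was selected. Such a conflict \emph{forbids} $x$ if all its other blocks were selected. Let $a_x$ be the probability that no constraint forbids $x$. This is an unconditional probability, so it is a fixed number once the rules for the earlier blocks are defined.

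Put $p:=(1-\varepsilon)/D$. Give $x$ an independent coin that shows heads with probability $p/a_x$, and select $x$ if its coin shows heads and no constraint forbids it. We prove by induction along the list that $a_x\ge p$. Then all the coins are well defined and each block is selected with probability exactly $p$. The selected set is always valid and has expected size $p|X|$, which gives the lemma.

So suppose that $a_y\ge p$ for all $y$ before $x$. A \emph{descent} from a block $y$ is a walk $y=y_0,C_1,y_1,\dots,C_t,y_t$ in $I(X)$, with $t\ge 0$, such that each $C_i$ is checked at $y_{i-1}$ and each $y_i$ comes before $y_{i-1}$. Colours strictly decrease along a descent, so $t\le\chi-1$. Let $P(y)$ be the set of blocks reached by descents from $y$. For $y$ before $x$, the coins of $P(y)$ determine whether $y$ is selected.

\begin{claim}\label{claim:disjoint}
Let $C,C'$ be checked at $x$, and let $y\in C$ and $y'\in C'$ come before $x$. Suppose that either {\rm (a)} $C\ne C'$, or {\rm (b)} $C=C'$ is a conflict and $y\ne y'$. Then $P(y)\cap P(y')=\emptyset$.
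\end{claim}

\begin{proof}
Otherwise two descents combine into a walk $W$ from $y$ to $y'$ of length at most $4\chi-4$, all of whose blocks come before $x$. In case (a), the walk $C,W,C'$ contains a path from $C$ to $C'$ that avoids $x$, and $x$ closes this path into a cycle. In case (b), $W$ avoids $C$, because $C$ is checked only at $x$. So $W$ contains a path from $y$ to $y'$ that $C$ closes into a cycle. In both cases the cycle has length at most $4\chi$, a contradiction.
\end{proof}

By (a), the events ``$C$ forbids $x$'', for the constraints $C$ checked at $x$, depend on pairwise disjoint sets of coins. They are therefore mutually independent. By the union bound, a star forbids $x$ with probability at most $Dp=1-\varepsilon$. By (b), a conflict $C$ checked at $x$ forbids $x$ with probability $p^{|C|-1}\le D^{1-|C|}\le 1/2$. Since $1-z\ge 4^{-z}$ for $0\le z\le 1/2$, we obtain
\[a_x\ge\varepsilon^{\binom m2}\,4^{-w_X(x)}\ge \varepsilon^{\binom m2}\,4^{-K}\ge \frac1D\ge p.\qedhere\]
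\end{proof}

Next we show that a short cycle forces a small set with $\delta\le 1$. Such sets will be rare in a sparse random set of blocks.

\begin{lem}\label{lem:girth}
Suppose that every constraint of $X$ has at most $D$ blocks, and that $\delta(S)\ge 2$ for every nonempty $S\subseteq X$ with $|S|\le LD$. Then $I(X)$ has no cycle of length at most $2L$.
\end{lem}

\begin{proof}
Suppose that $x_1,C_1,x_2,C_2,\dots,x_s,C_s$ is a shortest cycle and that $2\le s\le L$. All sets of blocks considered below lie in $C_1\cup\dots\cup C_s$, so they have size at most $LD$.

Assume first that the $C_i$ are all stars, of distinct pairs $e_1,\dots,e_s$. For $i\ge 2$, the block $x_i$ meets $x_1\cup\dots\cup x_{i-1}$ in at least the two vertices of $e_{i-1}$. For $i=s$ this intersection contains $e_{s-1}\cup e_s$, which has at least three vertices. Hence $\delta(\{x_1,\dots,x_s\})\le 1$, a contradiction.

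We may therefore assume that $C_s$ is a conflict. Let $U:=C_1\cup\dots\cup C_{s-1}$. For $i\ge 2$, the intersection of $C_i$ with $C_1\cup\dots\cup C_{i-1}$ contains $x_i$, so it has $\delta\ge 2$. Repeated use of~\eqref{eq:sub} thus gives $\delta(U)\le 2$.

We check that $C_s\not\subseteq U$. If $s=2$, this holds because a conflict lies neither in a star nor in another conflict. If $s\ge 3$, take $y\in C_s\setminus\{x_1,x_s\}$. A shortest cycle has no chord, so $y$ is not on the cycle. If $y\in C_i$ for some $i<s$, then the path $C_s,y,C_i$ and the shorter arc from $C_i$ to $C_s$ form a cycle of length at most $s+2<2s$. Hence $y\notin U$.

So $U\cap C_s$ is a proper subset of the conflict $C_s$, and it contains $x_1$ and $x_s$. It therefore has $\delta\ge 3$. Now~\eqref{eq:sub} gives $\delta(U\cup C_s)\le 2+2-3=1$, a contradiction.
\end{proof}

The deletion method provides a set $X$ to which both lemmas apply.

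\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Fix $\varepsilon\in(0,1/3)$ and let $d:=\binom{n-2}{m-2}=\Theta(n^{m-2})$. Let $x$ be a block, let $j\ge 2$ and let $i\in\{1,2\}$. A set $S$ of $j$ blocks with $x\in S$ and $\delta(S)\le i$ spans at most $(m-2)(j-1)+i-2$ vertices outside $x$. Hence the number of such sets is
\begin{equation}\label{eq:count}
O_{m,j}\big(d^{\,j-1}n^{i-2}\big).
\end{equation}
By the case $i=2$, there is a positive integer $K=K(m,k,\varepsilon)$ with $\sum_C d^{1-|C|}\le\varepsilon K$, where the sum is over all conflicts containing $x$. Choose an integer
$$D\ge\max\Big\{k,\ \tbinom m2\varepsilon^{-3},\ 4^K\varepsilon^{-\binom m2}\Big\},$$
and define $\chi$ as in Lemma~\ref{lem:select}. The constants $K,D,\chi$ do not depend on $n$, which we now take to be large.

Form $Y$ by including each block independently with probability $q:=(1-\varepsilon)D/d$. Call $x\in Y$ \emph{bad} if
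\begin{enumerate}
\item[(i)] some pair in $x$ lies in at least $D$ other blocks of $Y$, or
\item[(ii)] $w_Y(x)>K$, or
\item[(iii)] $x$ belongs to a set $S\subseteq Y$ with $|S|\le 2\chi D$ and $\delta(S)\le 1$.
\end{enumerate}
Condition on $x\in Y$. The number of other blocks of $Y$ through a given pair in $x$ is binomial, with mean and variance at most $(1-\varepsilon)D$. By Chebyshev's inequality, (i) has probability at most $\binom m2/(\varepsilon^2D)\le\varepsilon$. The mean of $w_Y(x)$ is $\sum_C (q/D)^{|C|-1}\le\varepsilon K$, so (ii) has probability at most $\varepsilon$ by Markov's inequality. A single block has $\delta=2$, so by~\eqref{eq:count} with $i=1$, the probability of (iii) is at most
$$\sum_{j=2}^{2\chi D}O_{m,j}\big((qd)^{j-1}/n\big)=O(1/n)\le\varepsilon.$$

Let $X$ consist of the blocks of $Y$ that are not bad. By linearity of expectation, some outcome has
$$|X|\ge(1-3\varepsilon)\,q\binom nm=(1-3\varepsilon)(1-\varepsilon)\,D\cdot\frac{n(n-1)}{m(m-1)}.$$
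Since (i) and (ii) fail for its blocks, $X$ is $(D,K)$-bounded. Since (iii) fails too and $D\ge k$, Lemma~\ref{lem:girth} with $L=2\chi$ shows that $I(X)$ has no cycle of length at most $4\chi$. Lemma~\ref{lem:select} now gives a valid set of at least $(1-3\varepsilon)(1-\varepsilon)^2\frac{n(n-1)}{m(m-1)}$ blocks. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

For the upper bound on $f$ we need one more lemma, whose argument is due to Delcourt and Postle~\cite{DP}.

\begin{lem}\label{lem:degree}
If a $(k+2,k)$-free $3$-uniform hypergraph $F$ with $n$ vertices is not admissible, then it has a vertex of degree at most $k+(n-1)/3$.
\end{lem}

\begin{proof}
Take an $(\ell+1,\ell)$-configuration $S$ with $2\le\ell\le k-1$ and $\ell$ as large as possible, and let $U:=V(S)$. Then
\begin{equation}\label{eq:max}
\text{$F$ has no $(\ell+j+1,\ell+j)$-configuration with $1\le j\le k-\ell$.}
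\end{equation}
By the case $j=1$, every edge outside $S$ that meets $U$ has exactly one vertex in $U$. Removing that vertex from each such edge gives a multigraph $H$ on $V(F)\setminus U$.

A connected subgraph of $H$ with $k-\ell$ edges would have at most $k-\ell+1$ vertices, and together with $S$ would yield a $(k+2,k)$-configuration. So every component of $H$ has fewer than $k-\ell$ edges. By~\eqref{eq:max}, every component then has more vertices than edges, and hence $e(H)\le n-1$. Since $|U|\ge 3$, some vertex of $U$ lies in at most $(n-1)/3$ edges outside $S$. It also lies in fewer than $k$ edges of $S$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For the first statement, fix $m\ge 3$ and an admissible hypergraph $F$ with $m$ vertices and $g(m)$ edges. Place a copy of $F$ on each block of the family from Theorem~\ref{thm:steiner}. Two blocks share at most one vertex, so the union $G$ of the copies has $(1-o(1))\frac{g(m)}{m(m-1)}n^2$ edges. As $m$ is arbitrary, it suffices to show that $G$ is admissible.

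Each copy is admissible, so consider a set $S$ of at most $k$ edges of $G$ that does not lie in one copy. It splits into nonempty parts $S_1,\dots,S_j$ lying in distinct blocks $x_1,\dots,x_j$, where $2\le j\le k$. Each part has at most $k-1$ edges, so $v(S_i)\ge|S_i|+2$. Therefore
$$v(S)\ge|x_1\cup\dots\cup x_j|-\sum_{i=1}^j|x_i\setminus V(S_i)|\ge(m-2)j+3-\sum_{i=1}^j\big(m-2-|S_i|\big)=|S|+3.$$
Thus $G$ is admissible.

We prove the second statement by induction on $n$, the cases $n\le 2$ being trivial. Let $F$ be $(k+2,k)$-free with $n\ge 3$ vertices. If $F$ is admissible, then $e(F)\le\gamma n(n-1)$ by the definition of $\gamma$. Otherwise, delete the vertex given by Lemma~\ref{lem:degree}. The induction hypothesis and $\gamma\ge 1/6$ give
\[e(F)\le\gamma(n-1)(n-2)+k(n-1)+k+\frac{n-1}{3}\le\gamma n(n-1)+kn.\qedhere\]
\end{proof}

\section{Concluding Remarks}

The proof also covers the two extensions discussed in~\cite{DP}. For hypergraphs with repeated edges nothing needs to change, because Lemma~\ref{lem:degree} uses only that $|U|\ge 3$.

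The other extension, also obtained by Shangguan~\cite{Sh22}, concerns $f^{(r)}(n;(r-2)k+2,k)$ for $r\ge 3$. Here admissible means $((r-2)k+2,k)$-free and $((r-2)\ell+1,\ell)$-free for $2\le\ell\le k-1$, and a single edge gives $\gamma\ge\frac{1}{r(r-1)}$. In the lower bound, $v(S_i)\ge(r-2)|S_i|+2$ yields $v(S)\ge(r-2)|S|+3$ by the same calculation. In Lemma~\ref{lem:degree}, $H$ becomes $(r-1)$-uniform, each component has $j<k-\ell$ edges and more than $(r-2)j$ vertices, and $|U|\ge r$. So some vertex has degree at most $k+\frac{n-1}{r(r-2)}\le k+2\gamma(n-1)$, which is what the induction needs.

Finally, the theorems of~\cite{DP22,GJKKL} are much more general than Theorem~\ref{thm:steiner}, and they give an error term that is polynomially small in $n$. Our argument does not recover that rate. Theorem~\ref{thm:main} needs no rate at all, which is why we can keep $D$ constant and remove every cycle that could affect the selection.

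\end{document}
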